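\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\begin{document}

\title{On the Determination of the Top Quark Spin from the Spin Correlation Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the top spin correlation can fix the spin $j$ of the top quark with no assumption on the production mechanism or on the $tbW$ couplings. Three angular moments of the decay obey a sharp inequality that bounds $j$ from above. Standard Model events violate it by at least a factor of two for every $j\ge 3/2$, however weak the correlation. With an ideal detector the test needs of order $10^4$ dilepton events at the LHC. We also find the exact range of the lepton opening-angle correlation $D$ for every spin. For the Standard Model $W$ helicity fractions, $D<-1/3$ implies entanglement whatever the spin of the top.
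\end{abstract}

\maketitle

The $t\bar t$ spin correlation has been observed \cite{atlas12}, its full matrix has been measured \cite{cms19,cmslj}, and ATLAS and CMS have used it to establish entanglement \cite{atlasent,cmsent}. These measurements are possible because the top decays before it hadronizes \cite{bigi}. An early proposal was made by Chang, Lee and Soumarokov \cite{cls}. They considered the asymmetry
\begin{equation}
A_P=\av{\sgn(\vec l_1\cdot\vec e_P)\,\sgn(\vec l_2\cdot\vec e_P)},
\end{equation}
where $\vec l_1,\vec l_2$ are the directions of $l^+,l^-$ in the rest frames of their parents and $\vec e_P$ is the normal to a plane $P$. They found that a few hundred Tevatron dilepton events would reveal the effect at $3\sigma$, and suggested that this would measure the spin of a quark directly. Their test, however, compares a correlated with an uncorrelated spin-$1/2$ pair. A nonzero correlation excludes spin zero but leaves the higher spins open. The value $1/2$ is well supported indirectly, but we know of no measurement or proposal that establishes it without a model for the alternatives.

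In this letter we give a test that excludes all the higher spins at once. The observables are defined as follows. In the top rest frame, let $\vec e_3$ be the direction of the $W$. Let $\vec e_1$ be the unit vector along the part of $\vec l_1$ perpendicular to $\vec e_3$, and let $\vec e_2=\vec e_3\times\vec e_1$. Let $\theta$ be the angle between the lepton and $\vec e_3$ in the $W$ rest frame, with $c=\cos\theta$ and $s=\sin\theta$. The distribution of $c$ gives the $W$ helicity fractions $F_+,F_0,F_-$, of which the last two are known to be nonzero. Define
\begin{gather}
\vec V_0=\frac{g_0\,\vec e_3}{F_0},\qquad
\vec V_-=\frac{g_-\,\vec e_3}{F_-},\qquad
\vec V_x=\frac{y\,(\vec e_1+i\vec e_2)}{\sqrt{F_0F_-}},\label{V}\\
g_0=2-5c^2,\qquad g_-=\frac{5c^2-2c-1}{2},\qquad y=\frac{s(1-5c)}{\sqrt8}.\nonumber
\end{gather}
Let $\vec T$ be any real vector built from the top momentum and from particles other than its decay products, for example $\vec l_2$. The moments to be measured are $M_a=\av{\vec V_a\cdot\vec T}$, $a=0,-,x$. We shall prove that a top of spin $j$ always satisfies
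\begin{equation}
(2j+1)\,\bigl(\,2|M_0|-|M_0+M_-|\,\bigr)\;\le\;4|M_x| .\label{main}
\end{equation}
The Standard Model predicts $M_0=-M_-=M_x$, for which (\ref{main}) reads $j\le 1/2$. The common value drops out, so any nonzero correlation is enough.

We assume quantum mechanics, rotational invariance and the narrow width approximation for the two-body decay $t\to bW$. We take the $b$ to have spin $1/2$ and the $W$ to be the usual vector boson with its usual leptonic decay. Then $j$ is half an odd integer. The production density matrix is an arbitrary function of the production kinematics. The decay helicity amplitudes are arbitrary complex numbers, and those of the antitop need not be related to those of the top.

The choice of axes and observables for a spin-$1/2$ top has been studied in detail \cite{axes}. Model-independent helicity analyses of its decay, including the separation of $W$ helicities that we use, are given in Ref.~\cite{helicity}, again for spin $1/2$. For hyperons, Lee and Yang bounded the spin by the size of the decay asymmetry \cite{ly}. Byers and Fenster obtained $2j+1$ from a ratio of transverse to longitudinal moments \cite{bf}, and our inequality rests on their idea. In their decays the daughter fermion is polarization analyzed and its partner is spinless. Here the $b$ helicity is not observed, so two unknown sets of amplitudes add incoherently and the ratio alone does not give $j$. The azimuthal methods of Ref.~\cite{azim} bound the spin from below, since the highest harmonics may be absent. The determination of the $\Omega^-$ spin by BESIII \cite{bes} compares two spin values in $\psi(3686)$ decay.

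The derivation goes as follows. Let $L_\lambda$ and $R_\lambda$ be the amplitudes for $W$ helicity $\lambda=+1,0,-1$ with a left-handed and a right-handed $b$. We normalize them by $|L_\lambda|^2+|R_\lambda|^2=F_\lambda$. The $W$ decay contributes the factors
\begin{equation}
d_\pm=\tfrac12(1\pm c),\qquad d_0=s/\sqrt2 .
\end{equation}
When the $\vec e_a$ lie along the coordinate axes, conservation of $J_3$ shows that the decay projects the top on
\begin{equation}
|\phi_L\rangle=\sum_\lambda L_\lambda d_\lambda\,|j,\lambda+\tfrac12\rangle
\quad\text{or}\quad
|\phi_R\rangle=\sum_\lambda R_\lambda d_\lambda\,|j,\lambda-\tfrac12\rangle .
\end{equation}
For $j=1/2$ one has $L_+=R_-=0$. A general configuration is reached by a rotation $G$, represented by $U(G)$. Its probability is the expectation value of
\begin{equation}
dE=(2j+1)\,U\Gamma U^\dagger\,dG\,dc,\qquad
\Gamma(c)=\tfrac32\bigl(|\phi_L\rangle\langle\phi_L|+|\phi_R\rangle\langle\phi_R|\bigr),\label{E}
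\end{equation}
where $dG$ is the normalized invariant measure. By Schur's lemma $c$ has density $\tr\Gamma=\frac32\sum F_\lambda d_\lambda^2$ for any spin and any state. We write $\av{g}_\lambda=\frac32\int g\,d_\lambda^2\,dc$.

For any vector of the form $\vec V=\sum_a v_a(c)\vec e_a$ we have
\begin{equation}
\int\vec V\,dE=\frac{\kappa[\vec V]}{2j(j+1)}\,\vec J,\qquad
\kappa[\vec V]=2\sum_a\int v_a\tr(\Gamma J_a)\,dc .\label{WE}
\end{equation}
To see this, fix $c$ and $a$, and consider $\vec O=(2j+1)\int dG\,\vec e_a\,U\Gamma U^\dagger$. This is a vector operator, so it is a multiple of $\vec J$ by the Wigner--Eckart theorem. Since $U^\dagger(\vec J\cdot\vec e_a)U=J_a$, we have $\tr(\vec J\cdot\vec O)=(2j+1)\tr(\Gamma J_a)$. Comparison with $\tr\vec J^{\,2}=(2j+1)j(j+1)$ gives (\ref{WE}). For $j=1/2$, $\kappa$ is the usual spin analyzing power. For the antitop, $d_\lambda$ is replaced by $d_{-\lambda}$ up to signs. Time reversal restores the form above and sends $\vec J\to-\vec J$. Hence all our formulas hold for the antitop, with the helicity labels reversed and a minus sign on the right of the first equation in (\ref{WE}).

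Put $n=j+\frac12$ and $n'=\sqrt{n^2-1}$. The matrix elements of $J_1+iJ_2$ that occur are $n$, between the states $\mp\frac12$, and $n'$, between $\pm\frac12$ and $\pm\frac32$. For any functions $g(c)$ and $h(c)$ this gives
\begin{equation}
\kappa[g\,\vec e_3]=\sum_\lambda Z_\lambda\av{g}_\lambda,\qquad
\kappa[h(\vec e_1+i\vec e_2)]=3\sum_\pm X_\pm\int h\,d_0d_\pm\,dc,\label{kap}
\end{equation}
where
\begin{gather}
Z_\lambda=(2\lambda+1)|L_\lambda|^2+(2\lambda-1)|R_\lambda|^2,\\
X_-=nL_0^*L_-+n'R_0^*R_-,\qquad X_+=n'L_+^*L_0+nR_+^*R_0 .\nonumber
\end{gather}
The weights in (\ref{V}) were chosen so that $\av{g_0}_\lambda=\delta_{\lambda,0}$, $\av{g_-}_\lambda=\delta_{\lambda,-1}$, $3\int y\,d_0d_-\,dc=1$ and $\int y\,d_0d_+\,dc=0$. With $p=|L_0|^2/F_0$, $q=|L_-|^2/F_-$ and $\kappa_a=\kappa[\vec V_a]$, it follows that
\begin{equation}
\kappa_0=2p-1,\qquad \kappa_-=2q-3,\qquad \kappa_x=X_-/\sqrt{F_0F_-}.\label{three}
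\end{equation}

Now fix the rest of the event. This fixes $\vec T$ and leaves the top in some spin state. Applying (\ref{WE}) and then averaging over the rest of the event gives
\begin{equation}
M_a=\kappa_a\Lambda,\qquad \Lambda=\frac{\av{\vec J\cdot\vec T}}{2j(j+1)} .
\end{equation}
All dependence on the production is in the one real number $\Lambda$, so it suffices to prove (\ref{main}) for the $\kappa_a$. Since $0\le p,q\le1$,
\begin{equation}
2|\kappa_0|-|\kappa_0+\kappa_-|\le 2-(4-2p-2q)=2(p+q-1).\label{st1}
\end{equation}
If $p+q\le1$ there is nothing more to prove. Otherwise the triangle inequality and $n'\le n$ give
\begin{equation}
|\kappa_x|\ge n\Bigl(\sqrt{pq}-\sqrt{(1-p)(1-q)}\Bigr)
=\frac{n\,(p+q-1)}{\sqrt{pq}+\sqrt{(1-p)(1-q)}}\ge n\,(p+q-1),\label{st2}
\end{equation}
because the denominator is at most one by the Cauchy--Schwarz inequality. Equations (\ref{st1}) and (\ref{st2}) prove (\ref{main}). Equality holds for every $j$ when $R_0=R_-=0$, so the bound is sharp.

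In the Standard Model, at tree level and with $m_b=0$, the only nonzero amplitudes are $L_0=\sqrt{F_0}$ and $L_-=\sqrt{F_-}$, with $F_0=m_t^2/(m_t^2+2m_W^2)$ \cite{helicity}. We call these the standard amplitudes. They give $\kappa_0=-\kappa_-=\kappa_x=1$ at $j=1/2$, as stated above. The angle $\chi$ between $\vec l_1$ and $\vec e_3$ obeys
\begin{equation}
\cos\chi=\frac{\beta+c}{1+\beta c},\qquad
\sin\chi=\frac{s\sqrt{1-\beta^2}}{1+\beta c},\qquad
\beta=\frac{m_t^2-m_W^2}{m_t^2+m_W^2}.\label{chi}
\end{equation}
With the standard amplitudes and any $j$,
\begin{equation}
|\phi_L\rangle\propto\cos\tfrac{\chi}{2}\,|j,\tfrac12\rangle+\sin\tfrac{\chi}{2}\,|j,-\tfrac12\rangle .\label{seed}
\end{equation}
For $j=1/2$ this state is polarized along $\vec l_1$, so that $\kappa[\vec V]=\av{\vec V\cdot\vec l_1}$. We use $m_t=172.5$ GeV and $m_W=80.4$ GeV. Then $F_0=0.6971$, $F_-=0.3029$ and $a\equiv\av{\sin^2\chi}=0.6273$.

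Cuts cannot remove the difference between the spins. At fixed production kinematics the joint decay distribution is analytic in the decay angles. If a model with $j\ge3/2$ agreed with the Standard Model, up to normalization, on an open region of these angles, it would agree everywhere. This contradicts (\ref{main}) whenever the Standard Model correlation is nonzero.

It is natural to ask whether the lepton directions alone would do. They are usually summarized by the two polarization vectors and the matrix $C_{ik}=-9\av{l_{1i}l_{2k}}$. For spin $1/2$ one has $A_P=-\vec e_P\cdot C\vec e_P/4$. Consider instead $j=3/2$ with the standard amplitudes, in the state of maximal spin along a unit vector $\vec u$. From (\ref{E}) and (\ref{seed}), the decay density relative to that of an unpolarized top is
\begin{equation}
\tfrac32\bigl[1-(\vec e_3\cdot\vec u)^2\bigr]\,(1+\vec l_1\cdot\vec u).
\end{equation}
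We average $\vec e_3$ around $\vec l_1$ and then average over $c$. With $\xi=\vec l_1\cdot\vec u$ and Legendre polynomials $P_k$, the result is
\begin{equation}
(1+\xi)\bigl[1-\epsilon P_2(\xi)\bigr]
=1+\bigl(1-\tfrac25\epsilon\bigr)P_1-\epsilon P_2-\tfrac35\epsilon P_3,
\qquad \epsilon=1-\tfrac32a=0.059 .\label{mimic}
\end{equation}
This is very nearly the distribution $1+\xi$ of a fully polarized spin-$1/2$ top.

Let $\eta=(1-\frac25\epsilon)^2=0.953$. Take any matrix with singular value decomposition $C=\sum c_i\,\vec u_i\vec v_i^{\,T}$ and $\sum c_i\le\eta$. Prepare the spin-$3/2$ pair along $\pm(\vec u_i,\vec v_i)$ with probability $c_i/2\eta$ for each sign, and leave the remaining pairs unpolarized. This sample has zero polarizations and reproduces $C$ and the $F_\lambda$ exactly. Equation (\ref{mimic}) also gives
\[
\av{\sgn(\vec l_1\cdot\vec e_P)}=\tfrac12\sqrt\eta\,\bigl[P_1(\vec e_P\cdot\vec u)+\epsilon'P_3(\vec e_P\cdot\vec u)\bigr],
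\qquad \epsilon'=\frac{3\epsilon}{20\sqrt\eta}=0.0091 .
\]
For every plane, $A_P$ therefore differs from its spin-$1/2$ value by at most $\eta(2\epsilon'+\epsilon'^2)/4<0.005$. Spin $3/2$ reaches $|A_P|=24\%$ in this way, while the largest asymmetry in Ref.~\cite{cls} is $20\%$. The inclusive LHC matrix \cite{cms19} has $\sum c_i\simeq0.7$ and is reproduced as well. The information that separates the spins in (\ref{main}) comes from the direction of the $W$.

We can also find exactly how large the lepton correlation may be for each spin. Since $\vec l_1=\cos\chi\,\vec e_3+\sin\chi\,\vec e_1$, Eq.~(\ref{kap}) gives
\begin{equation}
\kappa_l\equiv\kappa[\vec l_1]=\sum_\lambda z_\lambda Z_\lambda+\sum_\pm w_\pm\,{\rm Re}\,X_\pm ,
\end{equation}
with $z_\lambda=\av{\cos\chi}_\lambda$ and $w_\pm=3\int\sin\chi\,d_0d_\pm\,dc$. The integrals are elementary, and their values are
\[
z_+=0.8316,\quad z_0=0.5501,\quad z_-=0.0356,\quad w_+=1.0217,\quad w_-=1.3652 .
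\]
Let $a_\pm=w_\pm\sqrt{F_0F_\pm}$. For $j\ge3/2$ and given fractions with $F_0\ge1/5$, the maximum of $|\kappa_l|$ over all amplitudes is $K=\max(K_L,K_R)$, where
\begin{align}
K_L&=\sum_\lambda(1+2\lambda)z_\lambda F_\lambda+n'a_++n\,a_-,\nonumber\\
K_R&=\sum_\lambda(1-2\lambda)z_\lambda F_\lambda+n\,a_++n'a_- .\label{K}
\end{align}

To prove this, write $|R_\lambda|=t_\lambda\sqrt{F_\lambda}$, so that $Z_\lambda=F_\lambda(2\lambda+1-2t_\lambda^2)$. The Cauchy--Schwarz inequality gives $w_-|X_-|\le na_-$. The inequality of arithmetic and geometric means gives
\[
w_+|X_+|\le a_+\Bigl[n'\Bigl(1-\frac{t_0^2+t_+^2}{2}\Bigr)+\frac{n't_+^2}{2}+\frac{n^2t_0^2}{2n'}\Bigr]
=a_+\Bigl[n'+\frac{t_0^2}{2n'}\Bigr].
\]
All $z_\lambda$ are positive, and hence
\[
\kappa_l\le K_L-t_0^2\,\bigl(2z_0F_0-a_+/2n'\bigr).
\]
The bracket is positive, because $n'\ge\sqrt3$, $a_\pm\le1.37\sqrt{F_0}$ and $F_0\ge1/5$. Thus $\kappa_l\le K_L$. Exchanging $L\leftrightarrow R$ and $X_+\leftrightarrow X_-$ in this argument gives $-\kappa_l\le K_R$. The two bounds are attained by real amplitudes of suitable signs, with $R_\lambda=0$ and $L_\lambda=0$ respectively. For $j=1/2$, Eq.~(\ref{WE}) gives $|\kappa_l|\le1$ directly.

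The quantity measured in Refs.~\cite{atlasent,cmsent} is $D=-3\av{\vec l_1\cdot\vec l_2}$. By (\ref{WE}),
\[
D=\frac{3\kappa_l\bar\kappa_l\,\av{\vec J_1\cdot\vec J_2}}{4j^2(j+1)^2},
\]
where the bar refers to the antitop. In any state $|\av{\vec J_1\cdot\vec J_2}|\le j(j+1)$, with equality for the singlet. In a separable state the bound is $j^2$, reached by antiparallel spins. For equal top and antitop fractions we thus obtain the sharp bounds
\begin{equation}
|D|\le\frac{3K^2}{4j(j+1)}\quad\text{(all states)},\qquad
|D|\le\frac{3K^2}{4(j+1)^2}\quad\text{(separable states)}.\label{D}
\end{equation}
The same argument applies to $D_0=-3\av{\vec V_0\cdot\vec{\bar V}_0}$, which equals $D$ in the Standard Model. Since $|\kappa_0|\le1$, it obeys (\ref{D}) with $K=1$ for all fractions. This is a two-particle form of the Lee--Yang bound \cite{ly}. The limits are listed in Table~\ref{t1}. To exclude spin $3/2$ one needs $|D|>0.53$, but only $|D_0|>0.2$. Equation (\ref{main}) has no such threshold.

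We now estimate the number of events. Define
\begin{equation}
Y_1=3M_0+M_--|M_x|,\qquad Y_2=M_0-M_--|M_x| .
\end{equation}
Their minimum is $2M_0-|M_0+M_-|-|M_x|$, which by (\ref{main}) cannot be positive if $j\ge3/2$. The same holds for the antitop quantities $\bar Y_1,\bar Y_2$. All higher spins are therefore excluded if the four sums $Y_\alpha+\bar Y_{\alpha'}$ are positive. We take $\vec T=-C\vec l_2$ for the top and $-C^T\vec l_1$ for the antitop, with $C$ the Standard Model matrix. In the Standard Model each $Y$ then equals $\|C\|^2/9$, where $\|C\|^2=\tr C^TC$.

We treat the $F_\lambda$ as known. To first order in the fluctuations $|M_x|$ may be replaced by ${\rm Re}\,M_x$. Then $Y_\alpha$ is the event average of $\vec V^{(\alpha)}\cdot\vec T$, with
\[
\vec V^{(1)}=3\vec V_0+\vec V_--{\rm Re}\,\vec V_x,\qquad
\vec V^{(2)}=\vec V_0-\vec V_--{\rm Re}\,\vec V_x .
\]
For two vectors in the plane of $\vec e_1$ and $\vec e_3$, the Standard Model gives $\int V_iV'_k\,dE=\delta_{ik}\av{\vec V\cdot\vec V'}/3$. Indeed, a rank-two tensor operator vanishes for spin $1/2$, and the antisymmetric part is proportional to $\av{(\vec V\times\vec V')\cdot\vec l_1}=0$. The second moment of $\vec V^{(\alpha)}\cdot\vec T$ is thus $\av{|\vec V^{(\alpha)}|^2}\|C\|^2/9$. The mean product of a top and an antitop statistic is $\|C\|^2/9$, since $\av{\vec V^{(\alpha)}\cdot\vec l_1}=1$. The averages needed are
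\begin{gather*}
\av{g_0^2}=\frac{15F_0+17F_-}{7},\qquad \av{g_0g_-}=-\frac{4F_0+12F_-}{7},\\
\av{g_-^2}=\frac{17F_0+79F_-}{35},\qquad \av{y^2}=\frac{16F_0+27F_-}{35}.
\end{gather*}
They give $\av{|\vec V^{(1)}|^2}=28.97$ and $\av{|\vec V^{(2)}|^2}=27.04$. The variance per event of $(Y_\alpha+\bar Y_{\alpha'})/2$ is then at most $15\|C\|^2/9$. Each of the four sums has an expected significance of at least $S$ standard deviations with
\begin{equation}
N=135\,S^2/\|C\|^2\label{N}
\end{equation}
events. The significance of the test is the smallest of the four observed values. The inclusive LHC matrix \cite{cms19} has $\|C\|^2\simeq0.22$, so $S=5$ requires $1.5\times10^4$ events, well below the number already recorded. The beam-axis asymmetry of Ref.~\cite{cls} corresponds to $\|C\|^2\ge0.66$, and $S=3$ would require about $1800$ Tevatron events. This is several times what is needed to see the correlation itself.

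For weak correlations, (\ref{N}) is close to the best possible. Compare an unpolarized Standard Model sample with a spin-$3/2$ sample that has the standard amplitudes and the state $(1+4\zeta C_{ik}J_{1i}J_{2k})/16$. This matrix is positive for small $C$. By (\ref{seed}), the two densities relative to the uncorrelated one are
\[
f=1-\vec l_1\cdot C\vec l_2,\qquad f'=1-\zeta\,\vec Q_1\cdot C\vec Q_2,\qquad
\vec Q=\cos\chi\,\vec e_3+2\sin\chi\,\vec e_1 .
\]
Here $\av{\vec Q_1\cdot\vec l_1}=1+a$ and $\av{\vec Q_1^{\,2}}=1+3a$. Choosing $\zeta=(1+a)^2/(1+3a)^2$, we find to leading order in $C$
\begin{equation}
\Delta\equiv\int\frac{(f-f')^2}{f}
=\frac{\|C\|^2}{9}\left[1-\frac{(1+a)^4}{(1+3a)^2}\right]=0.156\,\frac{\|C\|^2}{9}.
\end{equation}
By the Cauchy--Schwarz inequality, the means of any observable in the two samples differ by at most $\sqrt\Delta$ times its Standard Model standard deviation. Any event average therefore needs $N\ge57\,S^2/\|C\|^2$ to reject this one alternative. Our test rejects all of them with less than $2.4$ times as many events.

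Several things remain to be done. The event numbers are analytic and refer to an ideal detector, and we have made no simulation. Acceptance and neutrino reconstruction must be corrected for, and the corrections must be checked under the higher-spin hypotheses. Gluon radiation in the decay is not included. On the other hand, (\ref{main}) holds for any $\vec T$. It applies unchanged to lepton-jet events, where a poor choice of spin analyzer on the hadronic side only reduces $\Lambda$. It also applies to single top events, with $\vec T$ along the spectator jet.

The assumption on the spin of the $b$ cannot be dropped. Spin $j$ is contained in $\frac12\otimes(j-\frac12)$. Suppose the first factor decays as an ordinary top while the second passes to the recoiling particle. The state of maximal spin along $\vec u$ then decays exactly as a top polarized along $\vec u$, and every separable sample can be imitated.

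Before closing we return to entanglement. The criterion $D<-1/3$ \cite{afik} was derived for two qubits. It has been stressed that the decay momenta alone cannot prove entanglement, and that some input on the decay is always needed \cite{nogo}. The recent attempts to weaken this input that we know of keep the spin of the parent as given \cite{weak}. Equation (\ref{D}) removes that assumption. For the Standard Model fractions, $a_+=0$ and $a_-=a$, and (\ref{K}) becomes
\[
K_L=1+(n-1)a,\qquad K_R=0.416+n'a .
\]
Since $a<2/3$, we have $K_L\le(2n+1)/3$. The Cauchy--Schwarz inequality gives $n'a+\sqrt{4/9-a^2}\le2n/3$, so that $K_R\le2n/3+0.191<(2n+1)/3$. Thus $K\le\frac23(j+1)$, and
\begin{equation}
|D|\le1/3\label{third}
\end{equation}
for separable states of every spin and for all amplitudes with these fractions.

This threshold is sensitive to $\sqrt{F_+}$. Take $(F_+,F_0,F_-)=(0.01,0.69,0.30)$, where $F_+$ lies more than two standard deviations above its measured value $-0.008\pm0.007$ \cite{whel}. Equation (\ref{K}) then gives $K\le0.404+0.707n$. The ratio of this bound to $j+1$ decreases with $j$, so separable states have $|D|<0.40$ for all spins. The CMS value $D=-0.480^{+0.026}_{-0.029}$ \cite{cmsent} lies three standard deviations beyond this limit. The comparison is only indicative, because that value was extracted with a spin-$1/2$ simulation. A measurement of $D_0<-1/3$ would need no input on $F_+$. By Table~\ref{t1} it would establish spin $1/2$ and entanglement together.

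In conclusion, the top spin correlation can provide the direct measurement of a quark spin anticipated in Ref.~\cite{cls}, once the $W$ direction is used along with the leptons. The inequality (\ref{main}) excludes every spin above $1/2$, for any production mechanism and any $tbW$ amplitudes, and existing LHC samples are statistically large enough to test it.

\begin{table}[h]
\caption{Largest lepton analyzing power $K$, and largest values of $|D|$ and $|D_0|$, for a top of spin $j$, from Eqs.~(\ref{K}) and (\ref{D}). The entries for $K$ and $|D|$ use the Standard Model helicity fractions. Those in brackets use $(F_+,F_0,F_-)=(0.01,0.69,0.30)$. The limits on $|D_0|$ hold for all fractions.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$j$ & $K$ & $|D|$, all & $|D|$, separable & $|D_0|$, all & $|D_0|$, separable\\
\hline
$1/2$ & $1$ & $1$ & $0.333$ & $1$ & $0.333$\\
$3/2$ & $1.627\ (1.783)$ & $0.530\ (0.636)$ & $0.318\ (0.382)$ & $0.200$ & $0.120$\\
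$5/2$ & $2.255\ (2.497)$ & $0.436\ (0.535)$ & $0.311\ (0.382)$ & $0.086$ & $0.061$\\
$7/2$ & $2.882\ (3.207)$ & $0.396\ (0.490)$ & $0.308\ (0.381)$ & $0.048$ & $0.037$\\
$\infty$ & --- & $0.295\ (0.374)$ & $0.295\ (0.374)$ & $0$ & $0$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
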